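# A Lévy–Khintchine theorem for all nonlinear Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neufeld and Nutz construct a nonlinear Lévy process from any measurable set Θ of Lévy triplets. Under two integrability conditions they characterize it by a partial integro-differential equation (PIDE). We prove the converse of their construction with no assumption beyond the definition: every nonlinear Lévy process has the finite-dimensional distributions of one of their processes. We also find the exact range of their PIDE theorem: it holds if and only if Θ is bounded. Both results extend to convex expectations.

## 1. Setting and results

### 1.1 Setting

Let BUC be the space of bounded uniformly continuous functions, with supremum norm $\|\cdot\|$. On $W^{k,\infty}(\mathbb R^d)$ put $\|f\|_k=\max_{j\le k}\|\nabla^jf\|_\infty$.

Fix a truncation function $h\in C_c^\infty$ with $h(z)=z$ for $|z|\le1$. Another choice only reparametrizes the drift. Fix also a smooth $q:\mathbb R^d\to[0,1]$ with $q=|z|^2$ near $0$, $q>0$ off $0$, and $q=1$ for $|z|\ge1$.

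Let $\mathbb T$ be the convex cone of Lévy triplets $\theta=(b,c,F)$. As in [NN], it is a separable metric space, with Lévy measures topologized by weak convergence of $(1\wedge|z|^2)F(dz)$. Let $S_t^\theta$ be the classical Lévy semigroup with triplet $\theta$, and put
$$L^\theta f(x)=b\cdot\nabla f(x)+\tfrac12\operatorname{tr}(c\nabla^2f(x))+\int[f(x+z)-f(x)-\nabla f(x)\cdot h(z)]\,F(dz),$$
$$|\theta|=|b|+\operatorname{tr}c+\int 1\wedge|z|^2\,F(dz).$$
For $f\in C_b^2$, the map $\theta\mapsto L^\theta f(x)$ is continuous, additive and positively homogeneous. Taylor's formula and the test functions $\pm h_i,q$ give
$$\|L^\theta f\|\le C|\theta|\,\|f\|_2,\qquad |\theta|\le C\sup\{L^\theta f(0):f\in C_b^\infty,\ \|f\|_3\le1\}.\tag{1}$$

We consider convex expectations
$$\mathcal E\xi=\sup_{P\in\mathfrak P}\big(E^P\xi-a(P)\big),$$
where $\mathfrak P$ is a set of probability measures, $0\le a<\infty$ and $\inf a=0$. The *sublinear* case $a\equiv0$ is that of [NN].

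A càdlàg process $X$ with $X_0=0$ is a **nonlinear Lévy process** if
$$\mathcal E\phi(X_{s_1},\dots,X_{s_n},X_t-X_s)=\mathcal E\Big[\mathcal E\phi(y,X_{t-s})\big|_{y=(X_{s_1},\dots,X_{s_n})}\Big]\tag{2}$$
for all $s_1,\dots,s_n\le s\le t$ and $\phi\in\mathrm{BUC}$. In [NN] this is required for all bounded Borel $\phi$, so our class contains theirs.

The operators $T_tf(x)=\mathcal Ef(x+X_t)$ form a semigroup on BUC. They are monotone and convex, fix $0$, and commute with translations and with the addition of constants. Hence they are contractions and preserve moduli of continuity. Property (2) is equivalent to the following recursion. For $0=t_0<\dots<t_n$ and $\phi_n\in\mathrm{BUC}$, with $x_0=0$,
$$\mathcal E\phi_n(X_{t_1},\dots,X_{t_n})=\phi_0,\qquad \phi_{k-1}(x_1,\dots,x_{k-1})=T_{t_k-t_{k-1}}[\phi_k(x_1,\dots,x_{k-1},\cdot)](x_{k-1}).\tag{3}$$

Call $X$ *stochastically continuous* if $\|T_tf-f\|\to0$ as $t\downarrow0$ for all $f\in\mathrm{BUC}$. Convexity gives $T_tg\ge-T_t(-g)$, so
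$$\sup_{\|g\|_1\le M}\|T_tg-g\|\le T_t[2M(1\wedge|\cdot|)](0).\tag{4}$$
Thus, in the sublinear case, stochastic continuity means $\sup_PP(|X_t|>\varepsilon)\to0$ for every $\varepsilon>0$.

Let $\mathfrak P^{ac}_{sem}$ be the set of semimartingale laws on Skorokhod space whose characteristics have the form $\theta_s^P\,ds$. A **cost** is a Borel function $\alpha:\mathbb T\to[0,\infty]$ with $\inf\alpha=0$. With $X$ the canonical process, define
$$a_\alpha(P)=E^P\!\int_0^\infty\!\alpha(\theta^P_s)\,ds,\qquad \mathcal E^\alpha\xi=\sup_{P\in\mathfrak P^{ac}_{sem}}\big(E^P\xi-a_\alpha(P)\big),\qquad V^\alpha_tf(x)=\mathcal E^\alpha f(x+X_t).$$
The *indicator* of Θ is the cost equal to $0$ on Θ and $\infty$ elsewhere. For this cost, $\mathcal E^\alpha$ is the Neufeld–Nutz expectation, the supremum over $\mathfrak P_\Theta=\{P:\theta^P\in\Theta\text{ a.e.}\}$.

The associated PIDE is
$$\partial_tv=A^\alpha v:=\sup_\theta\big(L^\theta v-\alpha(\theta)\big),\qquad v(0)=\psi.\tag{5}$$
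We use the viscosity notion of [NN], allowing $A^\alpha\varphi=+\infty$. A subsolution is a bounded upper semicontinuous $u$ on $[0,\infty)\times\mathbb R^d$ such that $u(0)\le\psi$ and $\partial_t\varphi\le A^\alpha\varphi$ at every contact point of a function $\varphi\in C_b^{2,3}((0,\infty)\times\mathbb R^d)$ with $\varphi\ge u$. Supersolutions are defined symmetrically, and a solution is both.

### 1.2 Previous results

**The PIDE.** Consider the conditions
$$\text{(B)}\ \ \sup_\Theta|\theta|<\infty,\qquad \text{(S)}\ \ \lim_{\varepsilon\to0}\sup_\Theta\int_{|z|\le\varepsilon}|z|^2F(dz)=0,\qquad \text{(T)}\ \ \lim_{R\to\infty}\sup_\Theta F(|z|>R)=0.$$
Theorem 2.5 of [NN] identifies the value function as the unique viscosity solution under (B), (S) and $\sup_\Theta\int_{|z|>1}|z|F(dz)<\infty$. Denk–Kupper–Nendel [DKN] and Kühn [K1] proved existence under (B) and uniqueness under (B), (S) and (T).

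**The converse.** Hu and Peng [HP] obtained a set of triplets for processes $X^c+X^d$ with $\mathcal E|X_t^c|^3=o(t)$ and $\mathcal E|X^d_t|\le Ct$. This forces jumps of finite variation, and [NN] calls the extension to infinite variation "an important open problem".

Kühn [K2] represented a sublinear generator by triplets, assuming that its domain contains $C_c^\infty$. Hu–Jiang–Liang–Peng [HJLP] and Jiang–Liang [JL] treated the processes arising in their stable limit theorems. The papers [BDKN, CN, CK] identify a semigroup or expectation from its generator, under additional continuity hypotheses. To my knowledge, no earlier result derives the representation from the definition alone, even for stochastically continuous processes.

### 1.3 New results

For a semigroup $T$ as above, put
$$\alpha_T(\theta)=\sup_{t>0,\ f\in\mathrm{BUC}}\frac{S_t^\theta f(0)-T_tf(0)}{t}.$$
If $T$ is sublinear, this is the indicator of $\Theta_T=\{\theta:S_t^\theta\le T_t\text{ for all }t\}$.

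**Theorem 1 (Lévy–Khintchine).**

(a) For every cost α, the canonical process is a nonlinear Lévy process under $\mathcal E^\alpha$.

(b) Let $X$ be any nonlinear Lévy process, with semigroup $T$. Then $\alpha_T$ is a convex lower semicontinuous cost, and
$$\mathcal E\phi(X_{t_1},\dots,X_{t_n})=\mathcal E^{\alpha_T}\phi(X_{t_1},\dots,X_{t_n})$$
for all times and all bounded lower semicontinuous φ. It is the smallest cost with this property.

In particular, every sublinear Lévy process has the finite-dimensional distributions of the Neufeld–Nutz process of the nonempty closed convex set $\Theta_T$. No moment, tightness, generator, semimartingale property or stochastic continuity is assumed.

Call α **superlinear** if $\alpha^*(R):=\sup_\theta(R|\theta|-\alpha(\theta))<\infty$ for all $R>0$. For an indicator, this is exactly (B).

**Theorem 2 (the PIDE).** Let α be any cost.

(a) For $\psi\in\mathrm{BUC}$, the function $v(t)=V_t^\alpha\psi$ is the smallest viscosity supersolution of (5).

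(b) The following are equivalent.

1. α is superlinear.
2. The canonical process is stochastically continuous under $\mathcal E^\alpha$.
3. Equation (5) has a viscosity solution for every bounded Lipschitz ψ.
4. For every $\psi\in\mathrm{BUC}$, $v$ is the unique viscosity solution, and every subsolution lies below every supersolution.

So the conclusion of [NN, Theorem 2.5] holds **if and only if** (B) holds. Two newly covered equations are
$$\partial_tv=\sup_{z\ne0}\frac{v(t,x+z)-v(t,x)-z\,\partial_xv(t,x)}{z^2},\qquad \partial_tv=\sup_y v(t,y)-v(t,x).$$
The first comes from the compensated Poisson processes of unit variance and violates (S). The second violates (T).

The next result needs no paths. Following [DKN], a *convex convolution semigroup* is a strongly continuous semigroup on BUC that has the properties listed after (2) and is continuous from below. The last condition means that $f_n\uparrow f$ pointwise, within BUC, implies $T_tf_n\uparrow T_tf$.

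**Theorem 3 (the generator exists).** For every convex convolution semigroup $T$, the function $\alpha=\alpha_T$ is a superlinear cost, $T=V^\alpha$, and
$$\|T_tf-f-tA^\alpha f\|\le C_R\,t^{3/2}\qquad(\|f\|_3\le R,\ t\le1).\tag{6}$$

For these semigroups, the domain hypothesis of [K2] is therefore automatic. Theorem 3 also covers stochastically continuous Lévy processes with tight marginals on abstract sublinear expectation spaces, the setting of [HP]. There, continuity from below follows from Dini's theorem.

**Theorem 4 (path space).** Let $X$ be a stochastically continuous nonlinear Lévy process. For every $P\in\mathfrak P$, the law $Q=P\circ X^{-1}$ lies in $\mathfrak P^{ac}_{sem}$ and $a_{\alpha_T}(Q)\le a(P)$. In the sublinear case, $\Theta_T$ is bounded and the weakly closed convex hull of these laws is exactly $\mathfrak P_{\Theta_T}$.

Two restrictions in these statements cannot be removed.

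- The identity in Theorem 1(b) can fail for Borel φ. If Θ consists of the drifts in $(0,1)$, then $\Theta_T$ contains the drift $1$, and $\mathbf 1_{\{X_1=1\}}$ separates the two expectations.
- One needs either càdlàg paths or strong continuity. This is shown by $T_tf=f(\cdot+\ell(t))$ with $\ell$ additive and discontinuous.

**Borrowed ideas.** Section 2 uses Nisio's envelope [Ni, DKN] and Krylov's observation that mollification preserves supersolutions of convex equations [Kr]. Obtaining semimartingales from excessive functions is a classical theme [CJPS]. Section 6 uses an argument of Alvarez–Guichard–Lions–Morel [AGLM], and combines duality with Courrège's theorem as in [K2]. The main new steps are Proposition 7 and Lemma 8.

## 2. The control problem

Call a bounded function $u$ on $[0,\infty)\times\mathbb R^d$ *admissible* if, for some nondecreasing ω with $\omega(0+)=0$,
$$u(t+s,x+y)\ge u(t,x)-\omega(s+|y|)\qquad(s,t\ge0,\ x,y\in\mathbb R^d).$$
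Such a function is continuous in $x$ and has one-sided limits in $t$, so it is Borel. Let $\rho_\varepsilon$ be a smooth probability density compactly supported in $(0,\varepsilon)\times\{|y|<\varepsilon\}$, and set
$$u_\varepsilon(t,x)=\iint u(t+s,x+y)\rho_\varepsilon(s,y)\,ds\,dy.$$
Then $u_\varepsilon\in C_b^\infty([0,\infty)\times\mathbb R^d)$ and
$$u(t)-\omega(2\varepsilon)\le u_\varepsilon(t)\le u(t+\varepsilon)+\omega(2\varepsilon).\tag{7}$$

**Lemma 5.** Let α be a cost and let $u$ be admissible, with $\partial_tu_\varepsilon\ge A^\alpha u_\varepsilon$ for all ε. If $a_\alpha(P)<\infty$ and $s<t$, then
$$E^P\Big[u(0,x+X_t)-\int_s^t\alpha(\theta_r^P)\,dr\,\Big|\,\mathcal F_s\Big]\le u(t-s,x+X_s).$$
In particular, $V^\alpha_tu(0)\le u(t)$.

*Proof.* By Itô's formula, $u_\varepsilon(t-\varepsilon-r,x+X_r)-\int_0^r\alpha(\theta^P)$ is a local supermartingale for $r\in[0,t-\varepsilon]$. It is dominated by an integrable variable, so it is a supermartingale. Compare the times $s$ and $t-\varepsilon$, use (7), and let $\varepsilon\to0$. We have $X_{t-}=X_t$ a.s., because the characteristics are absolutely continuous. ∎

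**Proposition 6.** Theorem 1(a) holds. Moreover, for $f\in\mathrm{BUC}$, the function $u(t)=V_t^\alpha f$ is admissible and $\partial_tu_\varepsilon\ge A^\alpha u_\varepsilon$. Finally,
$$V_t^\alpha f=\sup_{s_1+\dots+s_m=t}J_{s_1}\cdots J_{s_m}f,\qquad J_sf:=\sup_{\alpha(\theta)<\infty}\big(S_s^\theta f-s\alpha(\theta)\big).\tag{8}$$

*Proof.* Write $N_tf$ for the first supremum in (8), and put $u(t)=N_tf$. The operators $J_s$ and $N_t$ preserve bounds and moduli of continuity. Since $J_{r+s}\le J_rJ_s$, the family defining $N_tf$ is directed upwards. Its members are continuous, so its supremum is the limit of an increasing sequence of them. Monotone convergence gives
$$S_s^\theta u(t)-s\alpha(\theta)\le u(t+s).\tag{9}$$
Using one θ of finite cost shows that $u$ is admissible. By Fubini's theorem, $u_\varepsilon$ also satisfies (9). Differentiating at $s=0$ gives $\partial_tu_\varepsilon\ge A^\alpha u_\varepsilon$.

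It remains to prove (3) for $\mathcal E^\alpha$, with $N$ in place of $T$. The case $n=1$ then gives $V^\alpha=N$.

For the inequality "≤", apply Lemma 5 to $N_t\phi_k(y,\cdot)$ on $[t_{k-1},t_k]$. By uniform continuity in $y$, we may substitute $y=(X_{t_1},\dots,X_{t_{k-1}})$. Take expectations and sum over $k$.

For "≥", construct a law as follows. At time $t_{k-1}$, given the past values $y$, choose a partition that nearly attains the supremum defining $\phi_{k-1}(y)$. At each partition point, choose a triplet that nearly attains the corresponding $J_s$ at the current position. Run that Lévy process until the next point. All functions involved share a modulus of continuity, so these choices can be constant on countably many small Borel cells. After $t_n$, use deterministic triplets, constant on unit intervals, of arbitrarily small total cost.

Concatenations of laws in $\mathfrak P^{ac}_{sem}$ belong to $\mathfrak P^{ac}_{sem}$ and have the concatenated characteristics [NN, Theorem 3.1 and Proposition 4.2]. Successive conditioning shows that the resulting law has value arbitrarily close to $\phi_0$. ∎

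By (8),
$$V^\alpha=T\quad\Longrightarrow\quad\alpha_T\le\alpha.\tag{10}$$

## 3. Proof of Theorem 1(b)

In this generality a generator need not exist, and $X$ need not be a semimartingale. We work instead with the smooth excessive functions
$$\mathcal W=\{w\in C_b^\infty([0,\infty)\times\mathbb R^d):T_sw(t)\le w(t+s)\text{ for all }s,t\ge0\}.$$
This class contains $0$. It is invariant under space translations and forward time shifts.

For $f\in\mathrm{BUC}$, the function $u(t)=T_tf$ is admissible. Indeed, if $\omega_f$ is a bounded modulus of continuity for $f$, then
$$u(t+s)=T_su(t)\ge u(t)-E^P\omega_f(|X_s|)-a(P).$$
Choose $P$ with $a(P)$ small and use right-continuity of $X$ at $0$. Fubini's theorem under each $P$ shows that $u_\varepsilon\in\mathcal W$.

For $\lambda\ge0$ and $\theta\in\mathbb T$, define
$$\beta(\lambda,\theta)=\sup_{w\in\mathcal W}(L^\theta-\lambda\partial_t)w(0,0),\qquad \alpha(\theta)=\beta(1,\theta).$$
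The function β is nonnegative, lower semicontinuous, subadditive and positively homogeneous.

Let Λ be the span of $\{\nabla w(0,0):w\in\mathcal W\}$, and let π be the orthogonal projection onto Λ. By shift invariance, each $w\in\mathcal W$ has gradient in Λ everywhere. Hence $w(t,x)=w(t,\pi x)$.

**Proposition 7.** Let $Q$ be a law on Skorokhod space and $0\le a_0<\infty$. Suppose that
$$E^Q\phi(X_{t_1},\dots,X_{t_n})\le\mathcal E\phi(X_{t_1},\dots,X_{t_n})+a_0\tag{11}$$
for all times and all $\phi\in\mathrm{BUC}$. Then $Y=\pi X$ is a $Q$-semimartingale. Write its characteristics as $\theta_s\,dK_s$, and write $ds=\lambda_s\,dK_s$, with $K$ predictable and increasing. Then
$$E^Q\int_0^\infty\beta(\lambda_s,\theta_s)\,dK_s\le a_0.\tag{12}$$

Such predictable $K,\lambda,\theta$ exist for every semimartingale [JS, II.2.9 and I.3.13]. We use the usual augmentation of the canonical filtration.

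*Proof.* **Step 1: excessive functions give quasimartingales.** For $w\in\mathcal W$ and $r>0$, put
$$Z_s^{w,r}=w(r-s\wedge r,X_{s\wedge r}).$$
Let $Z=(Z^{w_i,r_i})_{i\le m}$ be a finite family, and let $\Delta=\{p\in\mathbb R_+^m:\sum p_i\le1\}$. We claim that
$$E^Q\sum_{k<n}H_k\cdot(Z_{t_{k+1}}-Z_{t_k})\le a_0\tag{13}$$
for every deterministic grid and all Δ-valued $\mathcal F_{t_k}$-measurable $H_k$.

Suppose first that each $H_k$ is a uniformly continuous function of finitely many $X_s$ with $s\le t_k$. Refine the grid so that it contains these times and those $r_i$ that lie in its range. For $p\in\Delta$, convexity and the definition of $\mathcal W$ give
$$T_{t_{k+1}-t_k}\Big[\sum_{i:\,r_i>t_k}p_i\big(w_i(r_i-t_{k+1},\cdot)-w_i(r_i-t_k,y)\big)\Big](y)\le0.$$
Backward induction in (3) shows that the sum in (13) has nonpositive $\mathcal E$-expectation. So (11) gives (13).

For general $H_k$, shift the grid to the right by $\varepsilon>0$. Each $H_k$ is then an $L^1(Q)$-limit of coefficients of the kind just treated. Pass to this limit and let $\varepsilon\downarrow0$, using that $Z$ is bounded and right-continuous. This proves (13).

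Take $m=1$ and let $H_k$ be the indicator that the conditional increment is positive. We obtain
$$E^Q\sum_k\big|E^Q[Z_{t_{k+1}}-Z_{t_k}\mid\mathcal F_{t_k}]\big|\le2a_0+2\|w\|.$$
Thus $Z^{w,r}$ is a bounded quasimartingale. By Rao's theorem and the Doob–Meyer decomposition [Pr, §III.4], it is the sum of a martingale and a predictable process $\Gamma^{w,r}$ of integrable variation.

Elementary processes are dense among the predictable ones in $L^1(Q\otimes\sum_i|d\Gamma^{w_i,r_i}|)$. Projecting the approximants onto Δ, we deduce from (13) that
$$E^Q\sum_i\int H^i\,d\Gamma^{w_i,r_i}\le a_0\quad\text{for all predictable Δ-valued }H.\tag{14}$$

**Step 2: excessive functions are local coordinates on Λ.** If $\Lambda=\{0\}$, then $Y=0$ is a semimartingale. Otherwise choose $\mathbf w=(w_1,\dots,w_k)$ in $\mathcal W$ and a small $\tau>0$ such that the vectors $\nabla w_i(\tau,0)$ form a basis of Λ. By the inverse function theorem, there are $\eta\in(0,\tau)$ and $\Psi\in C_c^\infty(\mathbb R^{1+k};\Lambda)$ with
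$$y=\Psi\big(s,\mathbf w(\tau-s,y)\big)\qquad(|s|\le\eta,\ y\in\Lambda,\ |y|\le\eta).$$
Let $(s_j,y_j)_{j\ge1}$ be dense in $\mathbb R_+\times\Lambda$, and put $r_j=s_j+\tau$. By Step 1 and Itô's formula,
$$U_s^j=y_j+\Psi\big(s-s_j,\mathbf w(r_j-s\wedge r_j,Y_{s\wedge r_j}-y_j)\big)$$
is a semimartingale. It equals $Y_s$ whenever $|s-s_j|\le\eta$ and $|Y_s-y_j|\le\eta$.

Set $\sigma_0=0$ and
$$\sigma_{n+1}=(\sigma_n+\eta/2)\wedge\inf\{s>\sigma_n:|Y_s-Y_{\sigma_n}|>\eta/2\}.$$
Since $Y$ is càdlàg, $\sigma_n\uparrow\infty$. Let $j_n$ be the first $j$ with $|\sigma_n-s_j|\le\eta/2$ and $|Y_{\sigma_n}-y_j|\le\eta/2$. It is $\mathcal F_{\sigma_n}$-measurable. Therefore
$$Y^m=\sum_{n<m}\sum_{j\le m}\mathbf 1_{\{j_n=j\}}\mathbf 1_{[\sigma_n,\sigma_{n+1})}U^j$$
is a finite sum of products of semimartingales. For each $t$, the probability that $Y^m=Y$ on all of $[0,t]$ tends to $1$. By the Bichteler–Dellacherie criterion, $Y$ is a semimartingale (see [Pr, Theorem II.6]).

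**Step 3: the characteristics.** Itô's formula [JS, II.2.42] and uniqueness of the canonical decomposition give $d\Gamma^{w,r}=g^{w,r}dK$, where
$$g_s^{w,r}=\mathbf 1_{\{s\le r\}}(L^{\theta_s}-\lambda_s\partial_t)w(r-s,Y_{s-}).$$
In (14), let $H$ select the largest $g^{w_i,r_i}$ when it is positive, and let $H=0$ otherwise. By monotone convergence,
$$E^Q\int\sup_i\big(g^{w_i,r_i}\big)^+dK\le a_0$$
for every countable family.

The function β is a supremum of continuous functions on a separable metric space. So it is already the supremum over a countable set $\mathcal W_0\subset\mathcal W$. Use all translates $w(\cdot,x+\cdot)$ with $w\in\mathcal W_0$ and $x\in\mathbb Q^d$, and all rational $r>0$. Letting $x\to-Y_{s-}$ and $r\downarrow s$ shows that the integrand is at least $\beta(\lambda_s,\theta_s)$. This proves (12). ∎

*Proof of Theorem 1(b).* For $P\in\mathfrak P$, Proposition 7 applies to $Q=P\circ X^{-1}$ with $a_0=a(P)$. Since $\lambda_s>0$ for Lebesgue-a.e. $s$, (12) gives
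$$E^Q\int_0^\infty\alpha(\theta_s/\lambda_s)\,ds<\infty.$$
Hence $\inf\alpha=0$, and α is a convex lower semicontinuous cost.

*The inequality $V^\alpha\le T$.* By shift invariance, every $w\in\mathcal W$ satisfies $\partial_tw\ge A^\alpha w$. Apply Lemma 5 to $u(t)=T_tf$.

*The inequality $T\le V^\alpha$.* Let $u(t)=V_t^\alpha f$ and $w=u_\varepsilon$. By Proposition 6, $(L^\theta-\partial_t)w\le\alpha(\theta)$ for all θ. Fix $\theta_0$ of finite cost. For $\lambda\ge0$ and $\delta>0$, homogeneity and subadditivity give
$$\big(L^{\theta+\delta\theta_0}-(\lambda+\delta)\partial_t\big)w\le\beta(\lambda+\delta,\theta+\delta\theta_0)\le\beta(\lambda,\theta)+\delta\alpha(\theta_0).$$
Letting $\delta\to0$, we get
$$(L^\theta-\lambda\partial_t)w\le\beta(\lambda,\theta)\qquad(\lambda\ge0).\tag{15}$$
If $e\perp\Lambda$, then $\beta(0,(\pm e,0,0))=0$. So (15) shows that $w(t,x)=w(t,\pi x)$.

By Itô's formula, (15) and (12), the process $w(t-s,Y_s)-\int_0^s\beta(\lambda,\theta)\,dK$ is a $Q$-supermartingale on $[0,t]$. Hence $E^Pw(0,X_t)-a(P)\le w(t,0)$. Taking the supremum over $P$ and using (7),
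$$T_tf(0)\le V^\alpha_{t+\varepsilon}f(0)+2\omega(2\varepsilon)\qquad(t\ge0).$$
For $t>\varepsilon$, stationarity of increments now gives
$$E^Pf(X_t-X_\varepsilon)-a(P)\le T_{t-\varepsilon}f(0)\le V_t^\alpha f(0)+2\omega(2\varepsilon).$$
Let $\varepsilon\to0$ and then take the supremum over $P$. By translation invariance, $T\le V^\alpha$.

So $T=V^\alpha$. By (3), the two expectations agree on BUC functions of finitely many values of $X$. Monotone convergence extends this to bounded lower semicontinuous functions.

Finally, for $w\in\mathcal W$,
$$S_t^\theta w(0)(0)-t\alpha_T(\theta)\le T_tw(0)(0)\le w(t,0).$$
Differentiating at $t=0$ gives $\alpha\le\alpha_T$. By (10), $\alpha=\alpha_T$, and this cost is the smallest possible. ∎

## 4. Continuity implies a linear rate

**Lemma 8.** Let $T$ be a convex convolution semigroup. For each $R>0$ there is $C_R$ such that $\|T_sf-f\|\le C_Rs$ for all $s>0$ and $\|f\|_2\le R$.

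*Proof.* For a positive linear functional μ on BUC with $\mu(1)=1$, put
$$m_k(\mu)=\sup_{\|g\|_k\le1}|\mu(g)-g(0)|.$$
Since $|g(z)-g(0)-\nabla g(0)\cdot h(z)|\le C\|g\|_2\,q(z)$, positivity gives
$$m_2(\mu)\le|\mu(h)|+C\mu(q)\le C_1m_3(\mu),\tag{16}$$
with $C_1$ independent of μ.

Put $M=5C_1(1+3R)$. By (4), there is $\tau>0$ such that $\|T_tg-g\|\le1$ whenever $t\le\tau$ and $\|g\|_1\le M$. By translation invariance and $T_sf\ge-T_s(-f)$, it suffices to prove
$$T_sf(0)-f(0)\le2Rs/\tau\qquad(\|f\|_2\le R).$$
We may assume that $s\le\tau$ and that the left side is positive. Let $n_0=\lfloor\tau/s\rfloor$.

Take a subgradient μ of the continuous convex functional $g\mapsto T_sg(0)$ at $f$. Thus, for some γ,
$$T_sg(0)\ge\mu(g)-\gamma\quad\text{for all }g,\text{ with equality at }g=f.$$
Testing with multiples of nonpositive functions and with constants shows that μ is positive, $\mu(1)=1$ and $\gamma\ge0$. With $m=m_2(\mu)\le2$, we have
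$$0<T_sf(0)-f(0)\le Rm-\gamma.\tag{17}$$
In particular, $\gamma\le Rm$.

Define the linear operator $Ug(x)=\mu(g(x+\cdot))$. By induction, $U^jg-j\gamma\le T_{js}g$. Applying this to $\pm Mg/\|g\|_1$ gives
$$\|U^jg-g\|\le\frac{1+jRm}{M}\|g\|_1\qquad(j\le n_0).$$
If $\|g\|_3\le1$, then $\|Ug-g\|_1\le m$, because $\|g(x+\cdot)-g(y+\cdot)\|_2\le|x-y|$. Now use the identity
$$n(Ug-g)=(U^ng-g)-\sum_{j<n}(U^j-I)(Ug-g).$$
Together with (16), it yields
$$nm\le\frac{C_1}{M}(1+Rnm)(1+nm)\qquad(n\le n_0).$$
If $nm\in[1,3]$, the right side is at most $4/5$, which is impossible. The sequence $nm$ starts at $0$ and has steps of size at most $2$, so it cannot jump over $[1,3]$. Hence $n_0m<1$. By (17), $T_sf(0)-f(0)\le R/n_0\le2Rs/\tau$. ∎

## 5. Proof of Theorem 2

We compare viscosity solutions only with smooth functions, which makes (S) unnecessary. We localize with a bump of small height and fixed width, which makes (T) unnecessary.

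**Lemma 9.** Let $B$ map $C_b^2$ to bounded functions. Suppose that $B$ is Lipschitz on $\|\cdot\|_2$-balls and is unchanged by adding constants to its argument. Let $\gamma\ge0$, $t_0\ge0$ and $w\in C_b^\infty([t_0,\infty)\times\mathbb R^d)$.

(a) If $u$ is a subsolution of $\partial_tu=Bu$, $\partial_tw+\gamma\ge Bw$ and $u(t_0)\le w(t_0)$, then $u\le w+\gamma(t-t_0)$ for $t\ge t_0$.

(b) If $u$ is a supersolution, $\partial_tw-\gamma\le Bw$ and $u(t_0)\ge w(t_0)$, then $u\ge w-\gamma(t-t_0)$ for $t\ge t_0$.

*Proof.* By symmetry it suffices to prove (a). If (a) fails, then for some $\eta>0$,
$$m:=\sup_{t\ge t_0,\,x}\big(u-w-(\gamma+\eta)(t-t_0)\big)>0.$$
For $0<\delta<m$, choose $(t_1,x_1)$ where this function exceeds $m-\delta$. Put
$$\varphi=w+(\gamma+\eta)(t-t_0)+\delta q(x-x_1).$$
Then $u-\varphi>m-\delta$ at $(t_1,x_1)$. On the other hand, $u-\varphi\le m-\delta$ if $|x-x_1|\ge1$, if $t=t_0$, or if $t$ is large. So $u-\varphi$ attains its maximum $m'$ at some $(\bar t,\bar x)$ with $\bar t>t_0$.

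Take $\zeta\in C_c^\infty(t_0,\infty)$ with $0\le\zeta\le1$ and $\zeta=1$ near $\bar t$. Then $\zeta(\varphi+m')+(1-\zeta)\sup u$ is a test function touching $u$ from above at $(\bar t,\bar x)$. At that point,
$$\partial_tw+\gamma+\eta\le B\big(w(\bar t)+\delta q(\cdot-x_1)\big)\le Bw+C\delta.$$
Thus $\eta\le C\delta$, which is false for small δ. ∎

*Proof of Theorem 2(a).* The function $v$ is a supremum of the continuous functions $E^P\psi(x+X_t)-a_\alpha(P)$, so it is lower semicontinuous. If a test function φ touches $v$ from below at $(t,x)$, then (9) gives
$$\varphi(t,x)\ge S_s^\theta\varphi(t-s)(x)-s\alpha(\theta).$$
Letting $s\downarrow0$ yields $\partial_t\varphi\ge L^\theta\varphi-\alpha(\theta)$ at $(t,x)$. So $v$ is a supersolution.

Let $\bar v$ be any supersolution, and let $\alpha(\theta)<\infty$. Then $\bar v$ is also a supersolution for $Bf=L^\theta f-\alpha(\theta)$. If $g\in C_b^\infty$ and $g\le\bar v(t_0)$, apply Lemma 9(b) with $w(t)=S^\theta_{t-t_0}g$ and $\gamma=\alpha(\theta)$. Taking the supremum over θ gives
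$$J_sg\le\bar v(t_0+s).$$
By uniform approximation from below, this holds for all $g\in\mathrm{BUC}$ with $g\le\bar v(t_0)$. Iterating and using (8), we get $v\le\bar v$. ∎

*Proof of Theorem 2(b).* The implication 4⇒3 is immediate.

**3⇒2.** Let $\bar v$ solve (5) with $\psi=2M(1\wedge|\cdot|)$. By (a), $0\le V_t^\alpha\psi(0)\le\bar v(t,0)\to0$. Now use (4) and the density of Lipschitz functions in BUC.

**2⇒1.** Under 2, $V^\alpha$ is a convex convolution semigroup. Lemma 8 and (8) give $L^\theta f(0)-\alpha(\theta)\le C_R$ for smooth $f$ with $\|f\|_3\le R$. By (1), α is superlinear.

**1⇒4.** Write $A=A^\alpha$. By (1),
$$-A(-f)\le Af\le\alpha^*(C\|f\|_2).$$
So $A$ is convex and bounded on $\|\cdot\|_2$-balls, hence Lipschitz on them. For smooth $f$, Itô's formula gives $V_t^\alpha f-f\le t\|Af\|$. Applying this to $\pm f$ and using density shows that $V^\alpha$ is strongly continuous. Hence $v$ is uniformly continuous.

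Let $u$ be a subsolution. By Proposition 6 and (7), Lemma 9(a) applies with $\gamma=0$ and $w=v_\varepsilon+\omega(2\varepsilon)$. Letting $\varepsilon\to0$ gives $u\le v$. Together with part (a), this proves comparison.

It remains to show that $v$ is a subsolution. Let φ touch $v$ from above at $(t,x)$, and put $g=A\varphi-\partial_t\varphi$. The map $(r,y)\mapsto\varphi(r,y+\cdot)$ is continuous in $\|\cdot\|$ and bounded in $\|\cdot\|_3$. By interpolation it is continuous in $\|\cdot\|_2$. So $g$ is bounded and continuous.

Since $\varphi(t,x)\le V_s^\alpha\varphi(t-s)(x)$, for small $s$ there is $P_s$ with
$$E^{P_s}\varphi(t-s,x+X_s)-a_\alpha(P_s)\ge\varphi(t,x)-s^2.$$
Then $a_\alpha(P_s)\le2\|\varphi\|+1$. Hence, for every $R>0$,
$$E^{P_s}\int_0^s|\theta^{P_s}_r|\,dr\le\frac{2\|\varphi\|+1+s\alpha^*(R)}{R}.$$
So the left side tends to $0$ with $s$. By Itô's formula and (1), $\sup_{r\le s}E^{P_s}q(X_r)\to0$. Another application of Itô's formula gives
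$$-s^2\le E^{P_s}\int_0^sg(t-r,x+X_r)\,dr=s\big(g(t,x)+o(1)\big).$$
Thus $g(t,x)\ge0$. ∎

**Remark.** Kühn [K1] also allows $\psi\in C_b$, and proves existence for such data under (B) and (T). Uniqueness then holds without (S) as well. Indeed,
$$\sup_{P\in\mathfrak P_\Theta}E^Pq(X_t/R)\le t\sup_\Theta\|L^\theta q(\cdot/R)\|\to0\qquad(R\to\infty),$$
so the laws of $X_t$ are tight. Choose bounded Lipschitz functions $\psi_n^-\uparrow\psi$ and $\psi_n^+\downarrow\psi$. By Theorem 2, every solution lies between $V_t\psi_n^-$ and $V_t\psi_n^+$. By tightness and Dini's theorem, both converge to $V_t\psi$.

## 6. Proof of Theorem 3

**Step 1: existence of the generator.** Put $A_s=(T_s-I)/s$. By Lemma 8 and convexity, the maps $A_s$ are Lipschitz from each $\|\cdot\|_2$-ball into BUC, uniformly in $s$. Let $\|f\|_3\le R$. Constants below depend only on $R$ and $T$. Translation invariance gives $\|A_sf\|_1\le C$.

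Let $t=ns\le1$, and let $g$ be a mollification of $A_sf$ at scale $\sqrt t$. Then
$$\|g-A_sf\|\le C\sqrt t,\qquad \|g\|_2\le C/\sqrt t.$$
The functions $f_k=f+ksg$, $k\le n$, satisfy $\|f_k-f\|_2\le C\sqrt t$. Therefore
$$\|T_sf_k-f_{k+1}\|=s\|A_sf_k-g\|\le Cs\sqrt t.$$
Since $T_s$ is a contraction, $\|T_tf-f-tg\|\le Ct^{3/2}$. Thus $\|A_tf-A_{t/n}f\|\le C\sqrt t$.

It follows that $\|A_tf-A_{t'}f\|\le C(\sqrt t+\sqrt{t'})$ for commensurable $t,t'\in(0,1]$. By continuity this holds for all $t,t'\in(0,1]$. So $Af=\lim_{t\downarrow0}A_tf$ exists, and (6) holds with $A$ in place of $A^\alpha$.

**Step 2: its form.** Put $G(f)=Af(0)$ for $f\in W^{3,\infty}$. This space is a weak\* closed subspace of a finite product of copies of $L^\infty$, so it is the dual of a separable Banach space. A sequence converges weak\* exactly when it is bounded and converges locally uniformly.

If $f_n\to f$ weak\*, the Lipschitz functions $\inf_{j\ge n}f_j$ increase to $f$. Continuity from below gives $T_tf(0)\le\liminf T_tf_n(0)$. The convergence in Step 1 is uniform on balls, so $G(f)\le\liminf G(f_n)$.

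By the Krein–Šmulian theorem, the convex function $G$ is weak\* lower semicontinuous. It is therefore the supremum of its weak\* continuous affine minorants $\ell-\gamma$.

Fix such a minorant. If $f$ has a global maximum at $0$, then $G(nf)\le0$ for all $n$, so $\ell(f)\le0$. In particular, $\ell(1)=0$. By Courrège's theorem [Co], a linear functional with this maximum principle has the form
$$\ell(f)=L^\theta f(0)-\kappa f(0)\qquad(f\in C_c^\infty),$$
with $\theta\in\mathbb T$ and $\kappa\ge0$. Mollifying and cutting off extends this formula to $W^{3,\infty}$. Then $\ell(1)=0$ gives $\kappa=0$.

Define $\alpha(\theta)=\sup_{f\in W^{3,\infty}}(L^\theta f(0)-G(f))$. We have shown that $G(f)=\sup_\theta(L^\theta f(0)-\alpha(\theta))$, so $A=A^\alpha$. The function α is lower semicontinuous and $\inf\alpha=-G(0)=0$. It is superlinear by (1), since $G$ is bounded on balls.

**Step 3: identification.** Let $\psi\in\mathrm{BUC}$. If φ touches the continuous function $T_t\psi(x)$ from above at $(t,x)$, then (6) gives
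$$\varphi(t,x)\le T_s\varphi(t-s)(x)=\varphi(t-s,x)+sA^\alpha\varphi(t-s)(x)+O(s^{3/2}).$$
As shown in Section 5, $A^\alpha\varphi$ is continuous. Hence $\partial_t\varphi\le A^\alpha\varphi$ at $(t,x)$. The supersolution inequality follows in the same way. By Theorem 2, $T=V^\alpha$.

Letting $t\downarrow0$ in the definition of $\alpha_T$ gives $\alpha\le\alpha_T$. Equality follows from (10). ∎

## 7. Proof of Theorem 4

Use the notation of Section 3. By Theorems 1 and 2, $\alpha=\alpha_T$ is superlinear. Fix $\theta_0$ of finite cost. Since
$$\alpha(\theta_0+n\theta)\le\alpha(\theta_0)+n\beta(0,\theta),$$
superlinearity forces $\beta(0,\theta)=\infty$ for every $\theta\ne0$. In particular, $\Lambda=\mathbb R^d$.

Let $Q$ satisfy (11). By Proposition 7, $X$ itself is a $Q$-semimartingale, and $\theta_s=0$ holds $Q\otimes dK$-a.e. on $\{\lambda_s=0\}$. So the characteristics of $X$ are $(\theta_s/\lambda_s)\,ds$, and (12) says that $a_\alpha(Q)\le a_0$. This proves the first assertion.

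Now let $\mathcal E$ be sublinear. Then $\Theta=\Theta_T$ is bounded. By the previous paragraph and Theorem 1, $\mathfrak P_\Theta$ is exactly the set of laws satisfying (11) with $a_0=0$. This set is convex.

It is also weakly closed. Indeed, (11) passes to a weak limit at times that are not fixed discontinuities of the limit. It then extends to all times, because both sides are right-continuous in the times. For the right side this uses stochastic continuity.

Let $\mathfrak C\subset\mathfrak P_\Theta$ be the convex hull of the laws $P\circ X^{-1}$, and let $Q\in\mathfrak P_\Theta$. By (11) and the Hahn–Banach theorem, each finite-dimensional marginal of $Q$ lies in the weak closure of the corresponding marginals of $\mathfrak C$. A diagonal choice gives $Q_n\in\mathfrak C$ whose finite-dimensional distributions at rational times converge to those of $Q$.

In particular, the laws of $X_t$ under $Q_n$ are tight for each rational $t$. Since Θ is bounded, Itô's formula gives
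$$E^{Q_n}[q(X_{t+s}-X_t)\mid\mathcal F_t]\le Cs,$$
uniformly in $n$ and $t$. These two properties imply relative compactness in Skorokhod space [EK, Theorem 3.8.6]. Convergence of the marginals on a dense set of times then gives $Q_n\to Q$ [EK, Theorem 3.7.8]. Hence $\overline{\mathfrak C}=\mathfrak P_\Theta$. ∎
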